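# A SHORT PROOF OF THE LOW DISORDER EXPANSION FOR BALLISTIC RANDOM WALKS IN RANDOM ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

> Sabot computed, to second order in $\gamma$, the speed of a nearest neighbor walk on $\mathbb Z^d$ in an i.i.d. environment $p_0+\gamma\xi_z$. We give a short proof of his theorem, in which the perturbation series and the heat kernel estimates are replaced by one convexity inequality for hitting probabilities. The same argument covers all dimensions, whether or not $p_0$ has a drift, and it gives the optimal remainder $O(|\gamma|^3)$.

In dimension $d\ge2$, no general explicit formula is known for the speed of a random walk in random environment (RWRE). One of the few quantitative results is due to Sabot [6]. For an i.i.d. perturbation of size $\gamma$ of a homogeneous walk, with mean drift at least of order $\gamma$, he found the speed up to an error $O(|\gamma|^{3-\alpha})$, for every $\alpha>0$. The purpose of this note is to prove his theorem by a simpler argument.

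The proof in [6] applies Kalikow's formula [3] twice. This leads to comparing the Green function of the mean walk with that of a deterministic environment lying within $O(\gamma^2)$ of it, and the comparison is the hard part. It uses a symmetrization of the walk, a perturbation series and, when $p_0$ has no drift, an $\ell^1$ gradient estimate for the heat kernel obtained by Fourier analysis. Dimension 2 brings a logarithmic divergence, and dimension 1 is treated through the explicit formula for the speed. The same method was adapted to Dirichlet environments by Enriquez and Sabot [2]. Campos and Ramírez [1] extended it to the invariant measure of the environment seen from the walk, and recovered the expansion with the same error.

We avoid this comparison by two observations. First, an exact identity expresses the law of the transition probabilities at the position of the walk in terms of averaged *escape probabilities*. Second, escape probabilities can be compared by convexity. If the mean drift is $\lambda$, a perturbation of size $\gamma^2$ is a fraction of order $\gamma^2/\lambda$ of a perturbation which still leaves the walk with a drift, and for the latter an elementary exponential bound suffices.

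The other ingredients come from earlier work. The one-site decomposition of the Green function and the averaged environment go back to Kalikow [3]. Geometric killing, and the idea of applying Kalikow's construction under a measure tilted by Green functions, are Sabot's [6]. We prove the forms that we need. As in [6], the existence of the speed is deduced from the law of large numbers of Sznitman and Zerner [7], which is the only result on RWRE used without proof.

## 1. Statement of the theorems

Let $d\ge1$ and $\mathcal V=\{\pm e_1,\dots,\pm e_d\}$. For $q,a\in\mathbb R^{\mathcal V}$ we write
$$m(q)=\sum_{e\in\mathcal V}q(e)e,\qquad \langle q,a\rangle=\sum_{e\in\mathcal V}q(e)a(e).$$
An environment $\omega$ is a family $(\omega(z))_{z\in\mathbb Z^d}$ of probability vectors on $\mathcal V$. Under $P^\omega_x$, the walk $(X_n)$ starts at $x$ and jumps from $z$ to $z+e$ with probability $\omega(z,e)$. The symbol $\mathbb E$ denotes expectation over the environment, and $\mathbb P_0=\mathbb E P_0^\omega$ is the annealed law. We identify a probability vector $p$ with the constant environment equal to $p$. When $m(p)\neq0$, the Green function $G^p$ of this environment is finite.

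The model of [6] is
$$\omega(z,e)=p_0(e)+\gamma\xi(z,e).$$
Here $p_0$ is a probability vector with positive entries, and the $\xi(z)$ are i.i.d. in $[-1,1]^{\mathcal V}$ with $\sum_e\xi(z,e)=0$. Put
$$p_1=\mathbb E\,\xi(0),\qquad p^\gamma=p_0+\gamma p_1,\qquad d_0=m(p_0),\qquad d_1=m(p_1).$$
The hypothesis is

**(H)** $\quad d_0\ne0$ or $d_1\neq0$.

For small $\gamma\neq0$ we may then define
$$J^\gamma_e=G^{p^\gamma}(e,0)-G^{p^\gamma}(0,0),\qquad d_{2,\gamma}=\sum_{e,e'\in\mathcal V}\operatorname{Cov}\big(\xi(0,e),\xi(0,e')\big)\,J^\gamma_{e'}\,e .$$

**THEOREM 1.** *Assume* (H), *and let $\gamma\ne0$ be small enough.*

(i) *There is a deterministic $v^\gamma\ne0$ such that $X_n/n\to v^\gamma$, $\mathbb P_0$-a.s.*

(ii) *We have*
$$v^\gamma=d_0+\gamma d_1+\gamma^2d_{2,\gamma}+O(|\gamma|^3).$$

This is Theorem 1 of [6], with $O(|\gamma|^3)$ in place of $O(|\gamma|^{3-\alpha})$. It is convenient to prove it in the following uniform form.

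**THEOREM 2.** *For each $\kappa>0$ there are constants $K$ and $C$, depending only on $d$ and $\kappa$, with the following property. Let $\varepsilon>0$, and let $\omega(z)=p+\zeta(z)$ be an i.i.d. environment with mean $p$, such that $p(e)\ge2\kappa$ and $|\zeta(z,e)|\le\varepsilon$ for all $z,e$. Suppose that*
$$\lambda:=\max_{e\in\mathcal V}\,m(p)\cdot e\ \ge\ K\varepsilon^2 .$$
*Then $X_n/n$ converges $\mathbb P_0$-a.s. to a deterministic $v\neq0$. Moreover, with $J_e=G^p(e,0)-G^p(0,0)$ and $t=\langle\zeta(0),J\rangle$,*
$$\Big|\,v-m(p)-\mathbb E\big[(t+t^2)\,m(\zeta(0))\big]\Big|\le C\,\frac{\varepsilon^4}{\lambda}. \tag{1}$$

To obtain Theorem 1, take $p=p^\gamma$, $\zeta(z)=\gamma(\xi(z)-p_1)$, $\varepsilon=2|\gamma|$ and $\kappa=\frac14\min_e p_0(e)$. By (H), there is $c>0$ such that $\lambda\ge c|\gamma|$ for small $\gamma$. So Theorem 2 applies, and the right-hand side of (1) is $O(|\gamma|^3)$. By definition,
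$$m(p)=d_0+\gamma d_1,\qquad \mathbb E[t\,m(\zeta(0))]=\gamma^2d_{2,\gamma}.$$
Finally, $J_e\le0$ and $\langle p,J\rangle=-1$, so $|J_e|\le1/(2\kappa)$. The term containing $t^2$ is therefore $O(|\gamma|^3)$.

REMARK 1. If $d_0\neq0$, then $\lambda$ stays bounded below, and (1) gives the third order with an error $O(\gamma^4)$, as in Theorem 3 of [6]. For $d=1$ and $d_0\cdot e_1>0$, the cubic term is $2\mathbb E[\zeta(0,e_1)^3]\,p(e_1)^{-2}e_1$. Hence the remainder in Theorem 1 cannot be improved in general.

REMARK 2. When $d=2$ and $d_0=0$, the term $\gamma^2d_{2,\gamma}$ may contain a contribution of order $\gamma^3\log|\gamma|$. Remark 4 of [6] suggests that better estimates would separate this contribution from the error. Theorem 1 does so.

REMARK 3. Ballisticity under a condition of the form $\lambda\ge K\varepsilon^2$ is known [4, 5]. For perturbations of the simple random walk, [4] also shows that the speed in the direction of the drift is $\lambda+O(\varepsilon^2)$. Ramírez [5] asks how far the drift can be reduced without losing the expansion. By (1), the error is $o(\varepsilon^2)$ as soon as $\lambda/\varepsilon^2\to\infty$.

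The note is organized as follows. Section 2 describes the effect of changing the environment at one site, and deduces the existence of the speed. Section 3 contains the convexity inequality and the resulting estimate on escape probabilities. Section 4 proves (1).

## 2. Changing the environment at one site

From now on we work in the setting of Theorem 2. We fix $l\in\mathcal V$ with $m(p)\cdot l=\lambda$, and we take
$$C_1=3^6/\kappa,\qquad K=16\,C_1/\kappa .$$
Since $\lambda\le1$, the hypothesis gives
$$\varepsilon\le\kappa,\qquad C_1\varepsilon^2\le\kappa\lambda/16. \tag{2}$$
The constants implicit in $O(\cdot)$ depend only on $d$ and $\kappa$.

Let $\mathcal Q$ be the set of probability vectors $q$ with $|q(e)-p(e)|\le\varepsilon$ for all $e$, and let $\Omega=\mathcal Q^{\mathbb Z^d}$. All entries of an element of $\mathcal Q$ are at least $\kappa$.

We denote by $H_z=\inf\{n\ge0:X_n=z\}$ the hitting time of $z$, and by $T_U$ the exit time from $U\subset\mathbb Z^d$. For $0<\delta\le1$, set
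$$G^\omega_{U,\delta}(x,y)=\sum_{n\ge0}\delta^nP^\omega_x(X_n=y,\ n<T_U).$$
We always assume that $\delta<1$ or $U\ne\mathbb Z^d$. For fixed $x,y$, this function is then bounded on $\Omega$. Indeed, when $U\neq\mathbb Z^d$, each visit to $y$ before $T_U$ is the last one with probability at least $\kappa^r$, where $r$ is the graph distance from $y$ to $U^c$. We omit $U$ from the notation when $U=\mathbb Z^d$.

Put $\rho=(1+2\varepsilon/\kappa)^2$. We call a bounded measurable function $Y:\Omega\to[0,\infty)$ *$k$-stable* if
$$Y(\omega')\le\rho^k\,Y(\omega)$$
whenever $\omega,\omega'\in\Omega$ differ at only one site. This inequality is preserved by sums, by multiplication by positive constants, and by freezing $\omega(0)$ at a given element of $\mathcal Q$. The product of a $j$-stable and a $k$-stable function is $(j+k)$-stable.

**LEMMA 1.** (i) *The function $\omega\mapsto G^\omega_{U,\delta}(x,y)$ is $1$-stable.*

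(ii) *If $Y$ is $3$-stable, then for all $z$ and $e$,*
$$\big|\mathbb E[Y\zeta(z,e)]\big|\le C_1\varepsilon^2\,\mathbb E[Y].$$

PROOF. (i) Write $G=G^\omega_{U,\delta}$. Only the sites of $U$ affect $G$, so fix $z\in U$. The quantities
$$A(x)=\sum_{n\ge0}\delta^nP_x^\omega(X_n=y,\ n<T_U\wedge H_z),\qquad B(x)=E^\omega_x[\delta^{H_z};H_z<T_U]$$
do not depend on $\omega(z)$, and
$$G(x,y)=A(x)+B(x)\,G(z,y).$$
Inserting this in $G(z,y)=\mathbb 1_{\{y=z\}}+\delta\sum_e\omega(z,e)G(z+e,y)$ gives
$$G(z,y)=\frac{\mathbb 1_{\{y=z\}}+\delta\sum_e\omega(z,e)A(z+e)}{\sum_e\omega(z,e)\,(1-\delta B(z+e))}. \tag{3}$$
The denominator is positive, since its product with $G(z,z)$ is $1$. All coefficients in (3) are nonnegative. Changing $\omega(z)$ within $\mathcal Q$ multiplies each $\omega(z,e)$ by a factor in $[\rho^{-1/2},\rho^{1/2}]$. It therefore multiplies $G(z,y)$, and hence $G(x,y)$, by at most $\rho$.

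(ii) Let $Y'$ be the value of $Y$ when $\omega(z)$ is replaced by $p$. It is independent of the centered variable $\zeta(z,e)$, so
$$\mathbb E[Y\zeta(z,e)]=\mathbb E[(Y-Y')\zeta(z,e)].$$
Since $\varepsilon\le\kappa$, we have $|Y-Y'|\le(\rho^3-1)Y\le C_1\varepsilon Y$, and the claim follows. □

### 2.1. Application to the law of large numbers

We use the following result.

**THEOREM 3** (Sznitman and Zerner [7]). *Consider a uniformly elliptic i.i.d. environment. Suppose that there are a unit vector $l$ and $c>0$ such that, for every connected $U\subsetneq\mathbb Z^d$ containing $0$ and every $y\in U$,*
$$\mathbb E\big[G^\omega_{U,1}(0,y)\,m(\omega(y))\cdot l\big]\ge c\,\mathbb E\big[G^\omega_{U,1}(0,y)\big].$$
*Then $X_n/n$ converges $\mathbb P_0$-a.s. to a deterministic vector $v$, and $v\cdot l>0$.*

In our case $m(\omega(y))\cdot l=\lambda+\zeta(y,l)-\zeta(y,-l)$. By Lemma 1 and (2), the hypothesis holds with $c=\lambda-2C_1\varepsilon^2\ge\lambda/2$. This proves the first assertion of Theorem 2.

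## 3. Escape probabilities

Fix $\delta<1$ and write $H=H_0$. For any environment $\omega$, define
$$h^\omega(x)=E_x^\omega[\delta^H;H<\infty],\qquad a^\omega(e)=1-\delta h^\omega(e)\in[1-\delta,1].$$
Thus $a^\omega(e)$ is the probability that the killed walk, leaving $0$ through $e$, never comes back. Neither $h^\omega$ nor $a^\omega$ depends on $\omega(0)$. As in (3),
$$G^\omega_\delta(x,0)=\frac{h^\omega(x)}{\langle\omega(0),a^\omega\rangle}. \tag{4}$$
In particular,
$$J_{e,\delta}:=\delta G^p_\delta(e,0)-G^p_\delta(0,0)=-\frac{a^p(e)}{\langle p,a^p\rangle}. \tag{5}$$
We have $|J_{e,\delta}|\le1/(2\kappa)$. By monotone convergence, $J_{e,\delta}\to J_e$ as $\delta\to1$.

The next lemma is the main estimate of the note. It concerns deterministic environments, and combines a standard exponential supermartingale with the convexity of the exponential.

**LEMMA 2.** *Let $0<\theta\le\frac12$ and $0<\eta\le1$. Let $\omega,\omega'$ be environments with positive entries such that, for all $z$ and $e$,*
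$$m(\omega(z))\cdot l\ge4\theta,\qquad|\omega'(z,e)-\omega(z,e)|\le\eta\theta\,\omega(z,e).$$
*Then, for all $x$,*
$$h^{\omega'}(x)\le(1-\eta)\,h^\omega(x)+\eta\exp(-\theta\,x\cdot l).$$

PROOF. Write $\omega'(z,e)=\omega(z,e)(1+\eta u(z,e))$. Then $|u|\le\theta$ and $\sum_e\omega(z,e)u(z,e)=0$. Set
$$S_n=\sum_{k<n}u(X_k,X_{k+1}-X_k).$$
Under $P^\omega_x$, each increment $Z$ of $S_n-\theta X_n\cdot l$ satisfies $|Z|\le2\theta\le1$ and has conditional mean at most $-4\theta^2$. Since $\exp Z\le1+Z+4\theta^2$, the process $\exp(S_n-\theta X_n\cdot l)$ is a positive supermartingale. Stopping it at $H$ gives
$$E^\omega_x[\exp S_H;H<\infty]\le\exp(-\theta\,x\cdot l).$$
On the first $n$ steps, the density of $P^{\omega'}_x$ with respect to $P^\omega_x$ is
$$\prod_{k<n}\big(1+\eta u(X_k,X_{k+1}-X_k)\big)\le\exp(\eta S_n)\le1-\eta+\eta\exp S_n .$$
Multiply by $\delta^n\mathbb 1_{\{H=n\}}$, integrate under $P_x^\omega$ and sum over $n$. □

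To pass from a random environment to a deterministic one, we use Kalikow's construction [3] with a weight, as in [6].

**LEMMA 3.** *Let $R>0$ be $2$-stable and let $x\ne0$. There is a deterministic $\hat\omega\in\Omega$ such that $|\hat\omega(z,e)-p(e)|\le C_1\varepsilon^2$ for all $z,e$, and*
$$\mathbb E[R\,h^\omega(x)]=\mathbb E[R]\;h^{\hat\omega}(x).$$

PROOF. Let $g^\omega(z)=G^\omega_{U,\delta}(x,z)$ with $U=\mathbb Z^d\setminus\{0\}$. Define
$$\hat\omega(z,e)=\frac{\mathbb E[R\,g^\omega(z)\,\omega(z,e)]}{\mathbb E[R\,g^\omega(z)]},$$
with $\hat\omega(z)=p$ when the denominator vanishes. Then $\hat\omega\in\Omega$, because $\mathcal Q$ is closed and convex. The function $Rg^\omega(z)$ is $3$-stable, so Lemma 1 gives the bound on $\hat\omega-p$.

For bounded $\varphi:\mathbb Z^d\to\mathbb R$, summing the expected increments of $\delta^n\varphi(X_n)$ up to time $H$ gives
$$\varphi(x)=\varphi(0)\,h^\omega(x)+\sum_{z\ne0}g^\omega(z)\Big(\varphi(z)-\delta\sum_e\omega(z,e)\varphi(z+e)\Big).$$
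Take $\varphi=h^{\hat\omega}$. It satisfies $\varphi(0)=1$, and $\varphi(z)=\delta\sum_e\hat\omega(z,e)\varphi(z+e)$ for $z\neq0$. Hence
$$h^{\hat\omega}(x)-h^\omega(x)=\delta\sum_{z\ne0}\sum_e g^\omega(z)\big(\hat\omega(z,e)-\omega(z,e)\big)\,h^{\hat\omega}(z+e).$$
Multiply by $R$ and take expectations. Fubini's theorem applies because $\sum_zg^\omega(z)\le1/(1-\delta)$. Every term on the right has mean zero, by the definition of $\hat\omega$. □

**PROPOSITION 1.** *Let $R>0$ be $2$-stable, and put $\bar a=\mathbb E[R\,a^\omega]/\mathbb E[R]$. Then, for all $e\in\mathcal V$,*
$$\frac{\bar a(e)}{\langle p,\bar a\rangle}=-J_{e,\delta}+O(\varepsilon^2/\lambda),$$
*uniformly in $R$ and $\delta$.*

PROOF. Write $a=a^p$, and set
$$\theta=\frac\lambda8,\qquad\eta=\frac{C_1\varepsilon^2}{\kappa\theta}.$$
Then $\eta=O(\varepsilon^2/\lambda)$, and $\eta\le\frac12$ by (2).

Fix $e$. Lemma 3 with $x=e$ gives an environment $\hat\omega$ with $\bar a(e)=a^{\hat\omega}(e)$. Both $p$ and $\hat\omega$ have entries at least $\kappa$, and their entries differ by at most $\eta\theta\kappa$. At every site, both have drift at least $\lambda-2C_1\varepsilon^2\ge4\theta$ in the direction $l$. So Lemma 2 applies with $(\omega,\omega')=(p,\hat\omega)$ and with $(\omega,\omega')=(\hat\omega,p)$. In either case, since $\exp\theta\le1+2\theta$,
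$$a^\omega(e)-a^{\omega'}(e)\le\delta\eta\big(1+2\theta-h^\omega(e)\big)\le\eta\big(2\theta+a^\omega(e)\big).$$
Together, the two cases give $|\bar a(e)-a(e)|\le\eta\big(2\theta+a(e)+|\bar a(e)-a(e)|\big)$, and therefore
$$|\bar a(e)-a(e)|\le2\eta\big(2\theta+a(e)\big).$$

Next, Lemma 2 with $\omega=\omega'=p$ and with $1$ in place of $\eta$ gives $h^p(l)\le\exp(-\theta)$. Thus $a(l)\ge\theta/2$. Every entry of $a$ is at most $\langle p,a\rangle/(2\kappa)$, so
$$|\bar a(e)-a(e)|\le2\eta\big(4a(l)+a(e)\big)\le\frac{5\eta}{\kappa}\,\langle p,a\rangle .$$
This holds for every $e$, so the last expression also bounds $|\langle p,\bar a-a\rangle|$. We conclude from (5) and the identity
$$\frac{\bar a(e)}{\langle p,\bar a\rangle}-\frac{a(e)}{\langle p,a\rangle}
=\frac{\bar a(e)-a(e)}{\langle p,a\rangle}-\frac{\bar a(e)}{\langle p,\bar a\rangle}\,\frac{\langle p,\bar a-a\rangle}{\langle p,a\rangle},$$
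in which $0\le\bar a(e)/\langle p,\bar a\rangle\le1/(2\kappa)$. □

## 4. Proof of Theorem 2

It remains to prove (1). All the estimates below are uniform in $\delta<1$.

*Step 1.* We write the speed as a weighted mean of the drift at one site, as in [1, 6]. Set
$$W^\omega=(1-\delta)\sum_xh^\omega(x),\qquad F(\omega)=(1-\delta)\sum_xG^\omega_\delta(x,0)=\frac{W^\omega}{\langle\omega(0),a^\omega\rangle},$$
where the last equality is (4). Since $h^\omega(x)\le\delta^{|x|}$ and $a^\omega\ge1-\delta$, the function $F$ is bounded on $\Omega$. It is positive, and it is $1$-stable by Lemma 1. For $q\in\mathcal Q$, define
$$f(q)=\mathbb E\left[\frac{W^\omega}{\langle q,a^\omega\rangle}\right],$$
and write $f_0=f(\omega(0))$.

The pair $(W^\omega,a^\omega)$ is independent of $\omega(0)$. Using translation invariance, we get, for every bounded measurable function $\psi$ on $\mathcal Q$,
$$
\begin{aligned}
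(1-\delta)\sum_{n\ge0}\delta^n\,\mathbb EE_0^\omega\big[\psi(\omega(X_n))\big]
&=(1-\delta)\sum_y\mathbb E\big[G_\delta^\omega(0,y)\,\psi(\omega(y))\big]\\
&=\mathbb E[F\,\psi(\omega(0))]=\mathbb E[f_0\,\psi(\omega(0))].
\end{aligned}
$$
The choice $\psi=1$ gives $\mathbb Ef_0=1$. By stability, $f(q)\le\rho f(q')$ for all $q,q'\in\mathcal Q$. Therefore
$$f(q)=1+O(\varepsilon)\qquad\text{for all }q\in\mathcal Q. \tag{6}$$

For $\psi=m$, the left-hand side is the Abel mean of the sequence $\mathbb EE^\omega_0[X_{n+1}-X_n]$. The Cesàro means of this sequence are $\mathbb EE^\omega_0[X_n/n]$, and they tend to $v$ by bounded convergence. The Abel means have the same limit, so
$$v=m(p)+\lim_{\delta\to1}\mathbb E\big[f_0\,m(\zeta(0))\big]. \tag{7}$$

*Step 2.* We compute the ratio $f(p)/f(q)$. Fix $q\in\mathcal Q$ and let
$$R=\frac{W^\omega}{\langle q,a^\omega\rangle}\cdot\frac1{\langle p,a^\omega\rangle}.$$
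The first factor is $F$ with $\omega(0)$ frozen at $q$. The second is $G^\omega_\delta(0,0)$ with $\omega(0)$ frozen at $p$. So $R$ is positive and $2$-stable. With $\bar a$ as in Proposition 1, we have exactly
$$f(q)=\mathbb E[R]\,\langle p,\bar a\rangle,\qquad f(p)=\mathbb E[R]\,\langle q,\bar a\rangle .$$
Proposition 1 now gives
$$\frac{f(p)}{f(q)}=1+\frac{\langle q-p,\bar a\rangle}{\langle p,\bar a\rangle}
=1-\sum_e\big(q(e)-p(e)\big)J_{e,\delta}+O(\varepsilon^3/\lambda),$$
uniformly in $q$.

Take $q=\omega(0)$ and put $t_\delta=\sum_e\zeta(0,e)J_{e,\delta}$. This variable is centered and is $O(\varepsilon)$. In view of (6), we obtain
$$f_0=f(p)+f_0\,t_\delta+O(\varepsilon^3/\lambda). \tag{8}$$

*Step 3.* We iterate (8). Since $\varepsilon\le1$ and $\lambda\le1$, relations (6) and (8) give
$$f_0=f(p)+t_\delta+O(\varepsilon^2/\lambda).$$
Taking expectations shows that $f(p)=1+O(\varepsilon^2/\lambda)$, and so $f_0=1+t_\delta+O(\varepsilon^2/\lambda)$. Substituting this in the right-hand side of (8) yields
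$$f_0=f(p)+t_\delta+t_\delta^2+O(\varepsilon^3/\lambda).$$
The vector $m(\zeta(0))$ is centered and is $O(\varepsilon)$, while $f(p)$ is deterministic. Hence
$$\mathbb E\big[f_0\,m(\zeta(0))\big]=\mathbb E\big[(t_\delta+t_\delta^2)\,m(\zeta(0))\big]+O(\varepsilon^4/\lambda).$$
As $\delta\to1$, the variable $t_\delta$ converges uniformly to $t$, and (7) gives (1). This completes the proof of Theorem 2, and with it the proof of Theorem 1. □
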